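\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\scr}{s_{\mathrm{crit}}}
\newcommand{\jb}[1]{\langle #1\rangle}
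\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\title[Stochastic NLB with rough data and higher powers]{Global dynamics for the stochastic nonlinear beam equations on $\T^4$: rough data and higher order nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing Wick renormalized stochastic nonlinear beam equation on the four-dimensional torus, forced by space-time white noise. Chapouto, Li, and Liu proved that the cubic equation is globally well-posed in $H^s\times H^{s-2}$ for $s>\frac74$, and left higher powers open. We lower the cubic threshold to $s>\frac16$. For every odd power $k\ge5$, we prove almost sure global well-posedness for all deterministic data with $s>2-\frac8{3k-7}$. For the quintic equation this is the entire subcritical range $s>1$. The proofs combine weighted Strichartz estimates on $\T^4$ with a normal form when $k=3$, and with a comparison to Gibbs densities of increasing temperature when $k\geq5$.
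\end{abstract}

\maketitle

\section{Introduction}

We study the defocusing stochastic nonlinear beam equation (SNLB) on $\T^4=(\R/2\pi\Z)^4$:
\begin{equation}\label{SNLB}
\dt^2u+\Delta^2u+u^k=\xi,\qquad (u,\dt u)|_{t=0}=(u_0,u_1)\in\HH^s.
\end{equation}
Here $u$ is real-valued, $k\ge3$ is odd, $\HH^s=H^s(\T^4)\times H^{s-2}(\T^4)$, and $\xi=\dt W$ is space-time white noise. We write $\LL=\dt^2+\Delta^2$ and $\vec u=(u,\dt u)$.

The solution $\Psi$ of $\LL\Psi=\xi$ with zero data is not a function, so \eqref{SNLB} must be renormalized. We follow \cite{GKO,CLL}. Let $\pi_L$ be the projection onto frequencies $|n|\le L$, and put
\[
\Psi_L=\pi_L\Psi,\qquad \s_L(t)=\E[\Psi_L(t,x)^2],\qquad \Xi_{b,L}=H_b(\Psi_L;\s_L),
\]
where $H_b$ is the Hermite polynomial of degree $b$. As $L\to\infty$, $\Xi_{b,L}$ converges to the Wick power $\Xi_b$. A solution of the Wick renormalized SNLB is a process $u=\Psi+v$, where
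\begin{equation}\label{veq}
\LL v+\NN(v)=0,\qquad \vec v(0)=(u_0,u_1),\qquad \NN(v)=\sum_{b=0}^k\binom kb\Xi_b\,v^{k-b}.
\end{equation}

The scaling critical regularity is $\scr=2-\frac4{k-1}$. Chapouto, Li, and Liu \cite{CLL} showed that \eqref{veq} is locally well-posed for $s>\scr$, and also for $s=\scr$ if $k\ge4$. Adapting the argument of Gubinelli, Koch, Oh, and Tolomeo \cite{GKOT}, they proved global well-posedness for $k=3$ and $s>\frac74$. They raised the problems of lowering this threshold and of treating $k\ge5$. For $k\geq 5$, their global result concerns the damped equation with data sampled from the Gibbs measure. We know of no later improvement of their global theory for \eqref{veq}.

Our first result concerns the cubic equation. In both theorems, $s'=\min(s,2-\eps)$ for any small $\eps>0$.

\begin{theorem}\label{THM1}
Let $k=3$ and $s>\frac16$. Then the Wick renormalized SNLB is pathwise globally well-posed in $\HH^s$. More precisely, there is an event of probability one on which, for every $(u_0,u_1)\in\HH^s$, the solution of \eqref{veq} is global and $\vec v\in C(\R_+;\HH^{s'})$.
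\end{theorem}

As in \cite{GKOT,CLL}, we combine the $I$-method \cite{CKSTT} with a Gronwall argument in the spirit of \cite{BT}. The gain comes from regarding the low frequencies of $v$ as a potential acting on the high frequencies. By Lemma \ref{LEM:str}, the size of such a potential is controlled by fixed-time norms, and hence by the energy. The high frequencies therefore obey Strichartz estimates on intervals much longer than those of the local theory. Combining the $I$-method with long-time Strichartz estimates is an idea of Dodson \cite{D1,D2}, who used it for radial Schr\"odinger and wave equations in Euclidean space. A normal form, related to the correction terms of \cite{CKSTT2}, gives a further gain in the energy flux.

Our second result covers all higher odd powers.

\begin{theorem}\label{THM2}
Let $k\ge5$ be odd and let
\[
s>2-\frac8{3k-7}.
\]
Then, for every $(u_0,u_1)\in\HH^s$, the solution of \eqref{veq} is almost surely global, with $\vec v\in C(\R_+;\HH^{s'})$. In particular, the quintic equation is globally well-posed for every $s>\scr=1$.
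\end{theorem}

For the proof, we subtract a deterministic solution $z$ carrying the high frequencies of the data, as in \cite{B98,GP}. Up to a small force, the remainder solves a stochastically forced Hamiltonian system. We compare its law with an explicit Gibbs-type density at temperature $t/2$. This takes the place of invariance in Bourgain's argument \cite{B94}, and is a form of the work identity of Jarzynski \cite{J} and Hummer--Szabo \cite{HS}. The main task is to bound the work done by $z$. For this we show that $\Psi$ keeps its random structure, up to a controlled error, after scattering off potentials that may depend on $\Psi$ in an arbitrary way. We also use the time-shifted Girsanov method \cite{MRS} and a coupling through the low modes, as in \cite{H}.

\begin{remark}
(i) It is natural to expect global well-posedness for all odd $k$ and all $s>\scr$. We prove this only for $k=5$. For $k=7$, for example, our threshold is $\frac{10}7$, while $\scr=\frac43$. We do not treat $s=\scr$. The null set in Theorem \ref{THM2} may depend on the data.

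(ii) The exponent $\frac16$ comes from the restriction on the length of the interval in Lemma \ref{LEM:w3}. This restriction would disappear given the endpoint estimate $\|e^{it\Delta}f\|_{L^2([0,1];L^4(\T^4))}\les\|f\|_{H^\eps}$, which appears to be open. See \cite{Q} for results on short intervals.
\end{remark}

\section{Preliminaries}

We fix $T\ge1$. All time intervals lie in $[0,T]$, and constants may depend on $T$. The letters $K,L,M,N,\mu$ denote dyadic numbers. The number $\eps>0$ is arbitrarily small and may change from line to line. The measure on $\T^4$ is normalized.

\subsection{Deterministic tools}

Fix $\chi\in C_c^\infty(\R;[0,1])$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[16,\infty)$. Set
\[
S_N=\chi(\Delta^2/N^4),\qquad S_N^\perp=1-S_N,\qquad P_1=S_1,\qquad P_N=S_N-S_{N/2}\quad(N\geq 2).
\]
A function \emph{has frequency $\le M$} if its spatial Fourier transform is supported in $\{|n|\le M\}$. Let $\phi_\mu$ be the kernel of $S_\mu$. Choose $\psi\sim\jb x^{-5}$ on $\R^4$ with Fourier support in the unit ball, and let $\psi_\mu$ be the periodization of $\mu^4\psi(\mu\,\cdot)$. Then $|\phi_\mu|\les\psi_\mu\les\mu^4$. We write
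\[
w^*_\mu=(\psi_\mu*|w|^2)^{1/2}.
\]
We will use the standard product estimate
\begin{equation}\label{prod}
\|\Xi g\|_{W^{-2\delta,\rho}}\les\|\Xi\|_{W^{-\delta,\infty}}\|g\|_{W^{2\delta,\rho}},\qquad\delta>0,\quad 1<\rho<\infty.
\end{equation}

Let $V^2(I)$ be the space of right-continuous functions $I\to L^2$ of finite $2$-variation, normed by the supremum plus the $2$-variation. Define
\[
\|w\|_{X(I)}=\inf\big\{\|a_+\|_{V^2}+\|a_-\|_{V^2}:\ w=e^{it\Delta}a_++e^{-it\Delta}a_-\big\}.
\]
Conjugation, spatial translations, bounded Fourier multipliers, and multiplication by $C^1$ functions of $t$ act boundedly on $X$. Put
\[
\|w\|_{X^\s}=\|\jb\nabla^\s w\|_X,\quad \|\vec w\|_{\XX^\s}=\|w\|_{X^\s}+\|\dt w\|_{X^{\s-2}},\quad \|F\|_{X^*}=\sup_{\|w\|_X\le1}\Big|\iint Fw\Big|,
\]
where $\iint$ is the integral over $I\times\T^4$. Note that $\|F\|_{X^*}\les\|F\|_{L^1_tL^2_x}$. Dualizing the $2$-variation in Duhamel's formula gives, on $I=[t_0,t_1]$,
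\begin{equation}\label{lin}
\|\vec w\|_{\XX^\s}\les\|\vec w(t_0)\|_{\HH^\s}+\|\jb\nabla^{\s-2}\LL w\|_{X^*}.
\end{equation}

\subsection{Tools from stochastic analysis}

We often pass from tail bounds at fixed points to uniform bounds by a union bound over a grid of mesh $L^{-C}$. This \emph{grid argument} applies because the fields involved have frequency $\les L$, and their space-time $C^{1/4}$-norms have moments polynomial in $L$.

\begin{lemma}\label{LEM:sto}
Let $1\le b\le k$ and $\delta>0$.
\begin{itemize}
\item[(i)] For some $c>0$, $\|\Xi_{b,L}-\Xi_b\|_{L^2(\Omega;C([0,T];W^{-\delta,\infty}))}\les L^{-c}$.
\item[(ii)] $\E|\jb{\Xi_{b,L}(t),g}|^2\les(\log L)^k\|g\|_{H^{-2}}^2$ for $L\geq2$.
\item[(iii)] Almost surely, $|S_N\Psi|+|\pi_N\Psi|\le C_\omega\log N$ on $[0,T]\times\T^4$ for all $N\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Wick's theorem, the Fourier coefficients of $\Xi_{b,L}(t)$ are orthogonal, with variance
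\[
\les\sum_{n_1+\dots+n_b=n}\ \prod_i\jb{n_i}^{-4}\les\jb n^{-4}\log^{b-1}(2+|n|).
\]
This gives (ii). For $\Xi_{b,L}-\Xi_b$, the sum is restricted to $\max|n_i|>L$, which gains $L^{-c}\jb n^{2c}$ for any small $c>0$. Then (i) follows from the Wiener chaos estimate and Kolmogorov's criterion, as in \cite[Section 2]{GKO}. The Gaussian fields in (iii) have variance $O(\log N)$, so the grid argument and the Borel--Cantelli lemma apply.
\end{proof}

If $G$ is progressively measurable and $\|G\|_{L^2_{t,x}}\le B$ almost surely, then Girsanov's theorem and Cauchy--Schwarz give
\begin{equation}\label{gir}
\PP\Big(W+\int_0^\cdot G\,dt\in D\Big)\le e^{B^2/2}\,\PP(W\in D)^{1/2}
\end{equation}
for each measurable set $D$ of paths.

We also use Borell's inequality \cite{Bor}. If $\Theta$ is a centered Gaussian vector in a separable Banach space, $\mathcal B$ is its Cameron--Martin unit ball, and $D$ is closed with $\PP(\Theta\in D)\ge\frac12$, then
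\begin{equation}\label{bor}
\PP(\Theta\notin D+R\mathcal B)\le e^{-R^2/2}\qquad(R>0).
\end{equation}

\section{Strichartz estimates and the local theory}

\subsection{Weighted Strichartz estimates}

\begin{lemma}\label{LEM:str}
Let $w$ have frequency $\le M$, with $\|w\|_{X(I)}\le1$.
\begin{itemize}
\item[(i)] For $3\le p\le\infty$, $\|w\|_{L^p_{t,x}}\les M^{2-\frac6p+\eps}$.
\item[(ii)] For every function $V$,
\[
\Big|\iint V|w|^2\Big|\les M^\eps\big(\|V\|_{L^\infty_tL^2_x}+|I|\,\|(1-\Delta)V\|_{L^\infty_tL^1_x}\big).
\]
\item[(iii)] Let $\mu\le M$, and let $m$ be a measure on $I$ giving mass $O(\mu^{-2})$ to each interval of length $\mu^{-2}$. Then $\int_I\|w_\mu^*(t)\|_{L^\infty}^2\,dm(t)\les M^\eps\mu^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Proposition 2.5]{HHK}, $w$ is a sum of $O(\log 2M)$ functions $\sum_j\one_{I_j}e^{\pm it\Delta}f_j$, with disjoint intervals $I_j$ and $\sum_j\|f_j\|_{L^2}^2\les1$, and a remainder of size $O(M^{-10})$ in $L^\infty_tL^2_x$. All pieces have frequency $\le M$. Bernstein's inequality handles the remainder. Hence we may assume $w=e^{it\Delta}f$. Then (i) is the estimate of Bourgain and Demeter \cite{BD}.

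Tile $\Z^4$ by cubes $C$ of side $\mu$, and let $w_C=e^{it\Delta}f_C$ be the corresponding pieces of $w$. Let $\mathsf K_C$ be the kernel of $e^{it\Delta}$ with a smooth product cutoff adapted to $C$. We use the Weyl bound \cite[Lemma 3.18]{B93}, \cite[Lemma 2.2]{KV} and Galilean invariance. For $(a,q)=1$, $q\le\mu$, and $|\frac t{2\pi}-\frac aq|\le\frac1{q\mu}$, they give
\[
\|\mathsf K_C(t)\|_{L^\infty}\les q^{-2}\kappa_0\big(t-\tfrac{2\pi a}q\big),\qquad\kappa_0(t)=(\mu^{-2}+|t|)^{-2}.
\]
By Dirichlet's theorem, $\|\mathsf K_C(t)\|_{L^\infty}\les\kappa_0(t)+\kappa_1(t)$ for $|t|\le|I|$, where
\[
\kappa_1(t)=\sum_{q\le\mu}\ \sum_{0<|a|\les|I|q}q^{-2}\kappa_0\big(t-\tfrac{2\pi a}q\big),\qquad\|\kappa_1\|_{L^1}\les|I|\mu^2\log2\mu.
\]

Let $Z$ be a nonnegative weight. Where $\kappa_0\ge\kappa_1$, convolution with $\mathsf K_C$ maps $L^{4/3}$ to $L^4$ with norm $\les\kappa_0^{1/2}$. Elsewhere it maps $L^1$ to $L^\infty$ with norm $\les\kappa_1$. Thus $g\mapsto Z(t)^{1/2}\,\mathsf K_C(t-t')*(Z(t')^{1/2}g)$ has norm
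\[
\les\|Z\|_{L^\infty_tL^2_x}\kappa_0(t-t')^{1/2}+\|Z\|_{L^\infty_tL^1_x}\kappa_1(t-t')
\]
on $L^2$. The $TT^*$ argument and Schur's test yield
\begin{equation}\label{cube}
\iint Z|w_C|^2\les(\log2\mu)\big(\|Z\|_{L^\infty_tL^2_x}+|I|\mu^2\|Z\|_{L^\infty_tL^1_x}\big)\|f_C\|_{L^2}^2.
\end{equation}
In $\int(P_\mu V)|w|^2$, only $\mu\les M$ and pairs of cubes at distance $O(\mu)$ contribute. This integral is therefore $\les\sum_C\int|P_\mu V||w_C|^2$. Since $\mu^2\|P_\mu V\|_{L^1}\les\|(1-\Delta)V\|_{L^1}$, summing \eqref{cube} over $C$ and $\mu$ proves (ii).

For (iii), we have $\sup_t\int(\kappa_0+\kappa_1)(t-t')\,dm(t')\les\mu^2\log2\mu$. By $TT^*$,
\[
\int\|w_C\|_{L^\infty}^2dm\les\mu^2(\log2\mu)\|f_C\|_{L^2}^2 .
\]
As $\psi_\mu$ has frequency $\le\mu$, we have $(w^*_\mu)^2\les\sum_C\|w_C\|_{L^\infty}^2$, and (iii) follows.
\end{proof}

\subsection{Local theory}

We need a version of the local theory of \cite{CLL} with a small gain of regularity.

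\begin{lemma}\label{LEM:loc}
Let $\scr<\s<2$. There is $\delta>0$, locally uniform in $\s$, such that for $0\le j\le k$,
\[
\|\Xi v_1\cdots v_j\|_{L^1_IH^{\s+\delta-2}}\les|I|^\delta\|\Xi\|_{L^\infty_IW^{-\delta,\infty}}\prod_{i=1}^j\|v_i\|_{X^{\s-\delta}(I)}.
\]
If $k\ge5$, the same bound holds for the $L^2_IH^{-3}$-norm.
\end{lemma}

\begin{proof}
Let $\rho=4/(4-\s-3\delta)$ and $q=k/(1-\delta)$. By Sobolev's inequality, \eqref{prod}, and the fractional Leibniz rule, it suffices that $X^{\s-\delta}\subset L^q_tW^{2\delta,k\rho}_x$. By Lemma \ref{LEM:str}(i) and Bernstein's inequality, at $\delta=0$ this norm costs $2-\frac{6-\s}k+\eps$ derivatives. This is less than $\s$, since $\s>\scr$. Hence the embedding holds for small $\delta$.

For the second claim, interpolation between $L^{2k-2}_{t,x}$ and $L^\infty_tL^2_x$ shows that $L^{2k}_tL^k_x$ costs $2-\frac5k+\eps$ derivatives. For $k\ge5$ we have $2-\frac5k\le\scr$. Increase both exponents slightly and argue as before.
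\end{proof}

By \eqref{lin} and a contraction argument, \eqref{veq} has a solution in $\XX^\s$ on an interval whose length is a negative power of the norms of the data and the $\Xi_b$. The solution is adapted. It agrees with that of \cite{CLL}, because $X^\s$ embeds into the subcritical Strichartz spaces used there. Let $T_*$ be the maximal time of existence in $\HH^s$, where $\scr<s<2$. For every $\s\in(\scr,s]$ we have:
\begin{itemize}
\item[(L1)] If $\|\vec v\|_{\HH^\s}$ and all $\|\Xi_b\|_{W^{-\delta,\infty}}$ are at most $R\ge1$ on $[0,t]$, then $\|\vec v\|_{\XX^\s([0,t])}\les R^C$.
\item[(L2)] If $T_*<\infty$, then $\|\vec v(t)\|_{\HH^\s}$ is unbounded on $[0,T_*)$.
\end{itemize}
Indeed, (L1) follows by subdividing $[0,t]$. If (L2) failed, then (L1) and finitely many applications of Lemma \ref{LEM:loc} would bound $\vec v$ in $\XX^s$ up to $T_*$. By (L2), we may decrease $s$ in proving either theorem.

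\section{Pathwise global well-posedness of the cubic SNLB}

Let $k=3$, $\frac16<\s<s<\frac13$, and $\eta=\s-\frac16$. Fix $\omega$ for which Lemma \ref{LEM:sto}(iii) holds and $\Xi_b\in C([0,T];W^{-\delta,\infty})$ for all $\delta>0$. Constants may depend on $\omega$, but not on the data. Define
\[
E_N(t)=\frac12\jb{S_N\dt v,\dt v}+\frac12\jb{S_N\Delta v,\Delta v}+\frac14\int(S_Nv)^4\,dx.
\]

\begin{proposition}\label{PROP:3}
There are $C_1,N_0$ with the following property. Let $N\ge N_0$ and $t_1<T_*$, and suppose that
\begin{equation}\label{hyp3}
E_M(t)\le M^{4-2\s}\qquad\text{for all } M\ge N \text{ and } t\in[t_0,t_1].
\end{equation}
Then, for $t\in[t_0,t_1]$,
\[
E_N(t)\le E_N(t_0)+N^{4-2\s-\eta/2}+C_1\log N\int_{t_0}^tE_N(t')\,dt'.
\]
\end{proposition}

\subsection{Estimates for the high frequencies}

Assume \eqref{hyp3}, and put $E=N^{4-2\s}$, $\ell=S_Nv$, and $h=S_N^\perp v$. For $K\sim N$ and $\s'<\s$, we have at each time
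\begin{equation}\label{ap3}
\begin{gathered}
\|S_K\vec v\|_{\HH^2}^2+\|S_Kv\|_{L^4}^4\les E,\qquad\|S_K^\perp\vec v\|_{\HH^{\s'}}\les N^{\s'-\s},\\
\|S_Kv\|_{L^\infty}+N^{-2}\|\dt S_Kv\|_{L^\infty}\les N^{\eps}E^{1/2}.
\end{gathered}
\end{equation}
Write $\NN(v)=v^3+3\Psi\ell^2+\RR$, where $\RR=6\Psi\ell h+3\Psi h^2+3\Xi_2v+\Xi_3$. By \eqref{prod} and \eqref{ap3},
\begin{equation}\label{noise3}
\|S_M(\Psi\ell^2)\|_{L^2}\les M^\eps E^{1/2},\qquad\|S_M\RR\|_{L^2}\les M^{2-2\s+\eps}\qquad(M\gtrsim N).
\end{equation}
For $\Psi\ell h$ we placed $\ell$ in $L^\infty$. For $\Psi h^2$ we used $H^{\s'}\subset L^{4/(2-\s')}$ and Bernstein's inequality.

Let $I\subset[t_0,t_1]$ have length at most
\[
\tau=N^{-\frac13+\eta},\qquad\text{so that}\qquad\tau E=N^{\frac{10}3-\eta}.
\]

\begin{lemma}\label{LEM:w3}
Let $g=S_Kv$ with $K\sim N$, and let $\|w_1\|_{X^\eps(I)},\|w_2\|_{X^\eps(I)}\le1$. Then
\[
\iint g^2|w_1w_2|\les N^{2-\eta/2},\qquad\Big|\iint g\,\dt g\,w_1w_2\Big|\les N^{11/3}.
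\]
\end{lemma}

\begin{proof}
Let $\varphi\geq 0$ be smooth, with $\varphi(x)=0$ for $|x|\le\frac12$ and $\varphi(x)=x^2$ for $|x|\ge1$. For $B\ge1$, put $V=B^2\varphi(g/B)$. Then $g^2\le V+g^2\one_{|g|\le B}$, and
\[
\|V\|_{L^2}\les E^{1/2},\qquad\|(1-\Delta)V\|_{L^1}\les B^{-1}\int\big(g^4+g^2|\Delta g|+|g||\nabla g|^2\big)\les B^{-1}E.
\]
Here we used $2\int|g||\nabla g|^2=-\int|g|g\,\Delta g$. Also $\|g^2\one_{|g|\le B}\|_{L^3_{t,x}}\les(\tau B^2E)^{1/3}$. Take $B=(\tau E)^{2/5}$. Lemma \ref{LEM:str}(i),(ii), summed over the dyadic pieces of $w_1,w_2$, bounds the first integral by $E^{1/2}+(\tau E)^{3/5}\les N^{2-\eta/2}$.

Next, split $g\,\dt g=V_1+V_2$, where $V_1$ is the restriction to $\{|\dt g|\le N^{5/3}|g|\}$. Since $g\,\dt g$ has frequency $\le4K$,
\[
|g\,\dt g|\les\psi_{4K}*|V_1|+\psi_{4K}*|V_2|.
\]
As $|V_1|\le N^{5/3}g^2$, the first bound and translation invariance handle $V_1$. Moreover, $\|V_2\|_{L^2}\les N^\eps E$ and $\|V_2\|_{L^1}\les N^{-5/3}E$. By Lemma \ref{LEM:str}(ii), $V_2$ contributes $\les N^\eps E+\tau N^{1/3}E\les N^{11/3}$.
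\end{proof}

\begin{lemma}\label{LEM:h3}
For large $N$, $\|S_{N/64}^\perp\vec v\|_{\XX^{\s/2}(I)}\les N^{-\s/2}$. In particular, its $\XX^\eps(I)$-norm is $\les N^{-\s+\eps}$.
\end{lemma}

\begin{proof}
Assume first that $\|h\|_{X^{\s/2}}\le N^{-\s/4}$. Fix an integer $n\ge15/\eta$. For $0\le j\le n$, put
\[
K_j=8^{j-n}N/64,\qquad v_j=S_{K_j}v,\qquad b_j=\|S_{K_j}^\perp\vec v\|_{\XX^{\s/2}}.
\]
We apply \eqref{lin} to $S_{K_{j+1}}^\perp v$. The data contribute $O(N^{-\s/2})$ by \eqref{ap3}. So do $\Psi\ell^2$ and $\RR$, by \eqref{noise3} and $|I|\le\tau$. The operator $S_{K_{j+1}}^\perp$ annihilates $v_j^3$, and
\[
v^3-v_j^3=(\ell^3-v_j^3+3\ell^2h)+3\ell h^2+h^3.
\]
The first term is $O((\ell^2+v_j^2)(|S_{K_j}^\perp v|+|h|))$. By Lemma \ref{LEM:w3}, it contributes $\les N^{-\eta/3}b_j$. By Lemma \ref{LEM:str}(i), the second contributes $\les N^{\s/2-2+\eps}E^{1/2}\|h\|_{L^3_{t,x}}^2\les N^{-\s/2}$. By Lemma \ref{LEM:loc}, the third contributes $\les\|h\|_{X^{\s/2}}^3$. Hence
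\[
b_{j+1}\les N^{-\s/2}+N^{-\eta/3}b_j.
\]
The same estimates, with $\|\ell^3\|_{L^2}\les N^\eps E$, give $b_0\les N^4$. Thus $b_n\les N^{-\s/2}$, which improves the assumed bound on $h$.

The assumption is removed by increasing the right endpoint of $I$ in small steps. Indeed, on sufficiently short intervals $b_n\les N^{-\s/2}$ by \eqref{lin}, and the $X$-norm is subadditive over adjacent intervals up to a constant.
\end{proof}

\subsection{The energy flux}

\begin{proof}[Proof of Proposition \ref{PROP:3}]
We have
\[
E_N'=-\jb{v^3-\ell^3,\dt\ell}-3\jb{(S_{8N}\Psi)\ell^2,\dt\ell}-\jb{\RR,\dt\ell}.
\]
The second term is $O(E_N\log N)$ by Lemma \ref{LEM:sto}(iii). The third is $O(N^{4-3\s+\eps})$ by \eqref{noise3}. Since $[t_0,t]$ is a union of $O(N^{1/3-\eta})$ intervals $I$ as above, it suffices to prove
\begin{equation}\label{flux}
\Big|\int_I\jb{v^3-\ell^3,\dt\ell}\,dt\Big|\les N^{\frac{11}3-2\s+\eps}.
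\end{equation}
Note that $E\le N^{11/3}$.

Write $\ell=\ell_0+m$ with $\ell_0=S_{N/8}v$. Since $h$ is orthogonal to $\dt(\ell_0^3)$,
\begin{align*}
\jb{v^3-\ell^3,\dt\ell}
={}&3\jb{\ell\,\dt\ell,h^2}+6\jb{\ell_0\dt\ell_0,mh}\\
&+\jb{h^3,\dt\ell}+\jb{h,\dt(3\ell_0m^2+m^3)}+3\jb{\ell_0^2h,\dt m}.
\end{align*}
The first two terms obey \eqref{flux} by Lemmas \ref{LEM:w3} and \ref{LEM:h3}. In the next two, we place three factors among $h$, $m$, $N^{-2}\dt m$ in $L^3_{t,x}$ and the remaining factor in $L^\infty$. This gives $N^{2+\eps}E^{1/2}N^{-3\s}=EN^{-2\s+\eps}$.

For the last term, put $V=\ell_0^2$ and $w=(S_{4N}-S_{N/4})v$. Since $V$ has frequency $\le N/2$,
\[
\jb{Vh,\dt m}=\jb{V,S_N^\perp w\cdot S_N\dt w}.
\]
For $\beta\in C_c^\infty(\R)$, let $B_\beta$ be the bilinear Fourier multiplier with symbol
\[
\frac{\beta(a_1)-\beta(a_2)}{a_1-a_2}=\int_0^1\beta'(\theta a_1+(1-\theta)a_2)\,d\theta,\qquad a_i=\frac{|n_i|^4}{N^4}.
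\]
By Fourier inversion for $\beta'$, $B_\beta(g_1,g_2)$ is the integral of products $(U_1g_1)(U_2g_2)$ against a fixed finite measure, where $U_1,U_2$ are unimodular Fourier multipliers. Let $\widetilde\chi(a)=a\chi(a)$ and
\[
D=\tfrac12B_{\widetilde\chi}(w,w)+\tfrac12N^{-4}B_\chi(\dt w,\dt w)-\tfrac12(S_Nw)^2.
\]
The symbol of $B_{\widetilde\chi}$ minus $a_1$ times that of $B_\chi$ equals $\chi(a_2)$. Therefore
\[
S_N^\perp w\cdot S_N\dt w=\dt D-N^{-4}B_\chi(\LL w,\dt w).
\]
Integrate $\jb{V,\dt D}$ by parts on $I$. The boundary terms are $O(EN^{-2\s+\eps})$ by \eqref{ap3}. The integral of $\jb{\dt V,D}$ obeys \eqref{flux} by Lemmas \ref{LEM:w3} and \ref{LEM:h3}.

It remains to treat $\LL w=-(S_{4N}-S_{N/4})\NN(v)$. Write $v=\ell_1+h_1$ with $\ell_1=S_{N/64}v$, so that $\ell_1^3$ does not contribute. Let $f_1$ be the part of $\LL w$ coming from $3\ell_1^2h_1+3\ell_1h_1^2$, and let $f_2$ be the rest. The space $L^4_tL^{8/3}_x$ interpolates between $L^3_{t,x}$ and $L^\infty_tL^2_x$. Hence Bernstein's inequality, the two lemmas, and \eqref{noise3} give
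\begin{align*}
\|f_1\|_{L^2_{t,x}}&\les\|\ell_1\|_{L^\infty}\big(\|\ell_1h_1\|_{L^2_{t,x}}+N\|h_1\|_{L^4_tL^{8/3}_x}^2\big)\les N^{3-2\s+\eps},\\
\|f_2\|_{L^1_tL^2_x}&\les N^2\|h_1\|_{L^3_{t,x}}^3+N^{2-\s+\eps}\les N^{2-\s+\eps}.
\end{align*}
Similarly,
\[
\|VU_2\dt w\|_{L^2_{t,x}}\les N^{5-2\s+\eps},\qquad\|VU_2\dt w\|_{L^\infty_tL^2_x}\les N^{6-3\s+\eps}.
\]
Thus $N^{-4}|\iint VB_\chi(\LL w,\dt w)|\les EN^{-2\s+\eps}$, which proves \eqref{flux}.
\end{proof}

\subsection{Proof of Theorem \ref{THM1}}

Suppose that $T_*\le T$. Define $\tau_0$ by $C_1\tau_0=\min(\frac\eta4,s-\s)$, and let $t_0=\max(0,T_*-\tau_0)$. Since $\vec v(t_0)\in\HH^s$, we have $E_N(t_0)\le C_vN^{4-2s}$ for some $C_v$ depending on $v$. Choose $N_1\ge N_0$ such that
\[
N^{C_1\tau_0}\big(C_vN^{4-2s}+N^{4-2\s-\eta/2}\big)\le\tfrac12N^{4-2\s}\qquad\text{for all }N\ge N_1.
\]
The function $t\mapsto\sup_{N\ge N_1}N^{2\s-4}E_N(t)$ is continuous on $[t_0,T_*)$, because $s>\s$. As long as it is at most $1$, Proposition \ref{PROP:3} and Gronwall's inequality show that it is at most $\frac12$. Hence it is at most $\frac12$ on $[t_0,T_*)$. This bounds $\vec v$ in $\HH^{\s/2}$, contradicting (L2). Since $T$ is arbitrary, the theorem follows. \qed

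\section{Almost sure global well-posedness for higher order nonlinearities}

Let $k\ge5$ be odd and $2-\frac8{3k-7}<s<2$. Put $F_t(x)=H_k(x;\s_L(t))$, and let $u_L$ solve
\begin{equation}\label{trunc}
\LL u_L+\pi_LF_t(u_L)=\pi_L\xi,\qquad\vec u_L(0)=\pi_L(u_0,u_1).
\end{equation}
For each continuous noise path, this finite-dimensional system can be solved forward and backward on $[0,T]$, by Gronwall's inequality for the energy of $(u_L,\dt u_L-\pi_LW)$. We will deduce Theorem \ref{THM2} from the following subpolynomial bound.

\begin{proposition}\label{PROP:tr}
For every $\gamma>0$,
\[
\lim_{L\to\infty}\PP\Big(\sup_{t\le T}\|\vec u_L(t)-\vec\Psi_L(t)\|_{\HH^s}>L^\gamma\Big)=0.
\]
\end{proposition}

Until Subsection \ref{SUB:end}, we abbreviate $\Psi_L,\Xi_{b,L}$ to $\Psi,\Xi_b$. We write $x\lea y$ if $x\les_\eps L^\eps y$ for all $\eps>0$, and set $\Lambda=\exp(\sqrt{\log L})$. Thus $\Lambda\lea1$, and $\Lambda$ dominates every power of $\log L$. ``With high probability'' means with probability tending to one as $L\to\infty$.

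\subsection{Decomposition of the solution}

Let $\alpha=\frac4{k-1}\le1$ and $a=2-s$. Our assumption reads $a<\frac{2\alpha}{3-\alpha}$, so we can fix $\nu$ with $\frac{3-\alpha}2<\nu<\frac\alpha a$. For small $\gamma,\eta>0$, set
\[
\ld=L^\gamma,\qquad A=\ld^\alpha,\qquad N\sim\ld^\nu,\qquad K\sim\ld^{1+\eta}.
\]
Then $a<\alpha$ and $A^{k-1}=\ld^4$. For some $c>0$ and all large $L$,
\begin{equation}\label{par}
N^a\le\ld^{-c}A,\qquad\ld K^2N^{-2}\le\ld^{-c}A,\qquad A\le\ld\ll K\ll N\ll L.
\end{equation}

Let $z$ be the deterministic solution of
\[
\LL z+(\pi_L-\pi_N)z^k=0,\qquad\vec z(0)=(\pi_L-\pi_N)(u_0,u_1),
\]
and put $f=\pi_Nz^k$. The data tend to zero in $\HH^s$, so Lemma \ref{LEM:loc} gives $\|\vec z\|_{\XX^s([0,T])}\les1$ for large $L$. The frequencies of $z$ lie in $N<|n|\le L$. With $\bz=\sum_{M\le L}|S_Mz|$, Lemmas \ref{LEM:str}(i) and \ref{LEM:loc} give
\begin{equation}\label{zb}
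\|P_Mz\|_X\les M^{a-2},\quad\|\bz\|_{L^{6/a}_{t,x}}\lea1,\quad\|\bz\|_{L^{k-1}_tL^{2k-2}_x}\lea N^{a-\alpha},\quad\|f\|_{L^1_tL^2_x}\les N^a.
\end{equation}
Write $u_L=z+y$ and, until Subsection \ref{SUB:end}, $v=y-\Psi$. Then
\begin{equation}\label{vL}
\LL v=-\pi_L\big(F_t(\Psi+v+z)-z^k\big)-f,\qquad\vec v(0)=\pi_N(u_0,u_1).
\end{equation}
The rate at which $z$ does work on $y$ is $\jb{Q,\dt z}$, where
\[
Q=F_t(y+z)-z^k-kz^{k-1}y.
\]
In the next two subsections, $t_0\in(0,\frac12]$ is a deterministic time. It may depend on $L$, but stays bounded away from zero. Our aim is the following estimate.

\begin{proposition}\label{PROP:work}
The following holds on an event $\Omega_L$ of high probability. Let $I=[t_0,t_1]$ and $\|\vec v(t_0)\|_{\HH^2}\le A$. Suppose that a continuous function $\ell$ of frequency $\le L$ satisfies, on $I$,
\begin{equation}\label{hyp5}
\|v-\ell\|_{L^\infty}\le\Lambda,\qquad\|\ell\|_{H^2}^2+\|\ell\|_{L^{k+1}}^{k+1}\les A^2.
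\end{equation}
Then
\[
\|\vec v\|_{\XX^2(I)}\lea A^k,\qquad\Big|\int_It^{-1}\jb{Q,\dt z}\,dt\Big|\lea\ld^{-c}A^2.
\]
\end{proposition}

\subsection{Scattering of the stochastic convolution}

Fix a dyadic number $\kappa\ge16k$. For $N/2\le M\le L$, put
\[
M'=M/\kappa,\qquad w_M=t^{-1}M^{-a}P_M\dt z,
\]
so that $\|w_M\|_{X([t_0,T])}\les1$. Let $\mathcal Z_M$ be the set of products of $w_M$ with at most $k-2$ factors, each equal to $z$ or $S_{M'}z$. Define $\|\Theta\|_\KK$ to be the least $B$ such that, on $[t_0,T]\times\T^4$,
\begin{equation}\label{Knorm}
|\Theta|\le B,\qquad|S_\mu(\zeta\,S_{M'}^\perp\Theta)|\le B(\mu/M)^2(1+\zeta_\mu^*)
\end{equation}
for all such $M$, all $\zeta\in\mathcal Z_M$, and all $\mu\le\kappa L$.

Suppose that $\Theta$ belongs to a Wiener chaos of order at most $k$, admits the grid argument, and satisfies the variance bound in Lemma \ref{LEM:sto}(ii). The functions $\zeta$ are deterministic, and
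\[
\big\|S_{M'}^\perp\big(\zeta(t)\phi_\mu(x-\cdot)\big)\big\|_{H^{-2}}\les(\mu/M)^2\zeta^*_\mu(t,x).
\]
The Wiener chaos estimate and the grid argument therefore give
\begin{equation}\label{typ}
\|\Theta\|_\KK\le\Lambda\quad\text{with high probability},
\end{equation}
uniformly over such $\Theta$. In particular, this applies to $\Xi_1,\dots,\Xi_k$.

Fix an integer $n\ge k/\eta$, and put $K_j=\kappa^{j-n}K$ for $0\le j\le n$. Let $\mathcal V$ be the class of real functions $V$ on $[t_0,T]\times\T^4$ of frequency $\le\kappa K$ with $\|(1-\Delta)V\|_{L^\infty_tL^1_x}\le\ld^2$. Set
\[
\mathsf T^j_Vg=\pi_LS_{K_{j+1}}^\perp\int_{t_0}^t\frac{\sin((t-t')\Delta)}\Delta(Vg)(t')\,dt'.
\]

\begin{lemma}\label{LEM:born}
With high probability, simultaneously for all $0\le i\le j<n$ and all $V_i,\dots,V_j\in\mathcal V$, we can write
\[
\mathsf T^j_{V_j}\cdots\mathsf T^i_{V_i}S_{K_i}^\perp\Psi=\theta+r,\qquad\|\theta\|_\KK\lea1,\qquad\|r\|_{X^2}\lea\ld,
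\]
where the frequencies of $r$ lie between $K_0$ and $L$.
\end{lemma}

\begin{proof}
We first reduce to finitely many potentials. By multilinearity, at the cost of a power of $\log L$, we may replace each potential by one of its dyadic pieces. Such a piece $V$ satisfies $V=\phi_{2\mu}*V$ and $\|V\|_{L^\infty_tL^1_x}\les\ld^2\mu^{-2}$ for some $\mu\les K$.

Divide $[t_0,T]$ into $\mu^2$ equal intervals $J$. Divide each $J$ into subintervals of length $\sim L^{-C_0}$, and $\T^4$ into cubes of that size. Call a potential \emph{elementary} if it has the form
\[
\widetilde V(t,x)=\ld^2\mu^{-4}\sum_J\pm\frac{\one_{J'}(t)}{|J'|}\,\phi_{2\mu}(x-x_J),
\]
with one sign, one subinterval $J'\subset J$, and one cube center $x_J$ for each $J$. There are at most $\exp(CK^2\log L)$ elementary potentials.

On each small box, replace the measure $V\,dt\,dx$ by the measure of equal mass that is uniform in time and sits at the center of the cube. Convolving with $\phi_{2\mu}$ gives a function $V'$. Since $\int_J\|V\|_{L^1}dt\les\ld^2\mu^{-4}$, $V'$ is a bounded multiple of a convex combination of elementary potentials.

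For $\|g\|_{C^{1/4}}\le1$, the function $(\mathsf T^j_V-\mathsf T^j_{V'})g$ is $O(L^{C-C_0/4})$ in $L^\infty$, and each of its two terms is $O(L^C)$ in $C^1$. Here $C$ is independent of $C_0$. By interpolation, the difference is $O(L^{C-C_0/8})$ in $C^{1/4}$. With high probability $\|\Psi\|_{C^{1/4}}\le L^C$. For large $C_0$, replacing every $V$ by $V'$ then changes the iterate by at most $L^{-3}$ in $L^\infty$, and hence by $O(1)$ in $\|\cdot\|_\KK$. By convexity, it suffices to treat elementary potentials.

Apply Lemma \ref{LEM:str}(iii) with $dm=\mu^{-2}\sum_J|J'|^{-1}\one_{J'}\,dt$. For $g,w$ of frequency $\leq L$, this gives $|\iint\widetilde Vgw|\lea\ld^2\|g\|_X\|w\|_X$. By \eqref{lin}, $\mathsf T^j_{\widetilde V}$ has norm $\lea\ld^2K^{-2}\sim\ld^{-2\eta}$ on functions in $X^2$ with frequencies between $K_0$ and $L$.

For a fixed tuple of elementary potentials, the iterate $\Theta$ is Gaussian. Its Cameron--Martin unit ball $\mathcal B$ is obtained by replacing $\xi$ with functions in the unit ball of $L^2_{t,x}$. Hence
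\[
\sup_{r\in\mathcal B}\|r\|_{X^2}\lea\ld^2K^{-2}.
\]
In particular, $\E|\jb{\Theta(t),g}|^2\les\|g\|_{H^{-2}}^2$, so \eqref{typ} applies. By \eqref{bor}, outside an event of probability $\exp(-\frac12K^2\log^2L)$, we have $\Theta=\theta+r$ with $\|\theta\|_\KK\le\Lambda$ and $r\in(K\log L)\mathcal B$. Then $\|r\|_{X^2}\lea\ld^2/K\le\ld$. A union bound over the $\exp(CK^2\log L)$ tuples completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:work}}

Let $\Omega_L$ be the event on which Lemma \ref{LEM:born} holds, $\|\Xi_b\|_\KK\le\Lambda$ for $1\le b\le k$, and $|\Psi|\le(\log L)^2$. Below, $w,w_1,w_2$ have frequency $\le L$ and $X(I)$-norm $O(1)$.

\smallskip\noindent\textbf{Step 1: weights.}
By \eqref{hyp5}, $\|\ell\|_{L^\infty}\lea A$. Since $2k-4\ge k+1$, it follows that $\|\ell^{k-2}\|_{L^2}\lea A^{(k-3)/2}$. Integrating $\ell^{k-3}|\nabla\ell|^2\geq0$ by parts, we get
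\begin{equation}\label{Vb}
\|\ell^{k-1}\|_{L^2}+\|(1-\Delta)\ell^{k-1}\|_{L^1}\lea A\|\ell^{k-2}\|_{L^2}\lea\ld^2.
\end{equation}
The same holds for smooth truncations of $\ell$. Put $\bv=1+\sum_{M_1,M_2\le L}|S_{M_1}S_{M_2}v|$. At each time,
\[
\|\bv\|_{L^\infty}\lea A,\qquad\|\bv\|_{L^{k+1}}^{k+1}\lea A^2,\qquad\|\bv^{k-2}\|_{L^2}\lea\ld^2/A.
\]
Lemma \ref{LEM:str}(ii), \eqref{Vb}, and H\"older's inequality give
\begin{equation}\label{W1}
\iint\bv^j|w_1w_2|\lea A^{j/2},\qquad0\le j\le k-1.
\end{equation}
Applying Cauchy--Schwarz with the factor $\bv^{(k+1)/2}$, we deduce
\begin{equation}\label{W2}
\iint\bv^{k-2}|w|\lea\ld,\qquad\iint\bv^{k-1}|w|\lea\ld A^{1/2}.
\end{equation}
By translation invariance of $X$, any test function $w$ in \eqref{W1} and \eqref{W2} may be replaced by $1+w^*_\mu$. Finally, suppose that $w_2$ has frequency $\les M$. Placing $w_1$ in $L^3_{t,x}$ and using \eqref{zb} and Lemma \ref{LEM:str}(i), we have
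\begin{equation}\label{W3}
\iint\bz^i|w_1w_2|\lea1+M^{ia-2},\qquad0\le i\le k-2.
\end{equation}

\smallskip\noindent\textbf{Step 2: the high frequencies of $v$.}
We claim that, on $I$,
\begin{equation}\label{struct}
\|S_K^\perp v\|_{X^2}\lea\ld A^{1/2},\qquad S_K^\perp v=\theta+r\quad\text{with}\quad\|\theta\|_\KK\lea1,\quad\|r\|_{X^2}\lea\ld.
\end{equation}
Write $F_t(\Psi+v+z)-z^k=v^k+kv^{k-1}\Psi+\RR$, where
\[
|\RR|\lea\bv^{k-2}+\bv^{k-1}|z|+\bv|z|^{k-1}.
\]
By \eqref{zb}, \eqref{W1}, and \eqref{W2},
\[
\|\pi_L\RR+f\|_{X^*}\lea\ld+\ld^2N^{a-2}+A\les\ld .
\]
Together with \eqref{lin} and \eqref{vL}, this already gives $\|\vec v\|_{\XX^2}\lea A^k$.

Put $v_j=S_{K_j}v$, $\ell_j=S_{K_j}\ell$, and $h_j=v-v_j$. The operator $S_{K_{j+1}}^\perp$ annihilates $v_j^k$ and $v_j^{k-1}S_{K_j}\Psi$. Since $|v^k-v_j^k|\les\bv^{k-1}|h_j|$, Step 1 gives
\[
\|h_{j+1}\|_{X^2}\lea\ld A^{1/2}+\ld^{-2\eta}\|h_j\|_{X^2}.
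\]
Iterating $n$ times proves the first claim in \eqref{struct}.

For the second claim, let $V_j=\one_I\ell_j^{k-1}$ and define
\[
\Theta_0=0,\qquad\Theta_{j+1}=-k\mathsf T^j_{V_j}(\Theta_j+S_{K_j}^\perp\Psi),\qquad\rho_j=h_j-\Theta_j.
\]
By \eqref{Vb}, each $V_j$ belongs to $\mathcal V$ after division by a factor $\lea1$. Lemma \ref{LEM:born} gives $\Theta_j=\theta_j+r_j$, with $\|\theta_j\|_\KK\lea1$ and $\|r_j\|_{X^2}\lea\ld$. Apart from $\RR$, $f$, and the annihilated terms, the source in the equation for $\rho_{j+1}$ is
\begin{align*}
&(v^k-v_j^k-kv_j^{k-1}h_j)+k(v^{k-1}-v_j^{k-1})\Psi\\
&\qquad+k(v_j^{k-1}-\ell_j^{k-1})(h_j+S_{K_j}^\perp\Psi)+k\ell_j^{k-1}\rho_j.
\end{align*}
Its modulus is $\lea\bv^{k-2}(1+h_j^2)+\bv^{k-1}|\rho_j|$. Since $h_j^2\le\theta_j^2+2|h_j||r_j+\rho_j|$, this is
\[
\lea\bv^{k-2}+\bv^{k-1}(|r_j|+|\rho_j|).
\]
Therefore $\|\rho_{j+1}\|_{X^2}\lea\ld+\ld^{-2\eta}\|\rho_j\|_{X^2}$. Iterating gives $\|\rho_n\|_{X^2}\lea\ld$, and \eqref{struct} follows.

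\smallskip\noindent\textbf{Step 3: the work.}
The function $Q$ is a linear combination of monomials $\Xi_bv^jz^i$ with $b+j+i=k$ and $i\le k-2$. By \eqref{par}, it suffices to show for each $M\geq N/2$ that
\begin{equation}\label{goal}
M^a\Big|\iint\Xi_bv^jz^iw_M\Big|\lea Y:=\ld K^2AN^{-2}.
\end{equation}
We will use
\[
M^{a-2}\les AN^{-2},\qquad M^{2a-2}\les A^2N^{-2},\qquad M^{(k-1)a-4}\les(\ld/N)^4.
\]
If $S_{M'}$ is applied to every factor of the monomial, the integral vanishes. By telescoping, we may assume that one factor carries $S_{M'}^\perp$ and that each other factor carries $S_{M'}$ or the identity. Note that $M'\gg K$. If $b=0$ and the distinguished factor is $v$, we split it into $\theta+r$ by \eqref{struct}.

\smallskip\noindent\emph{Case 1: the distinguished factor is $z$.} The product of the other factors is $\lea\bv^{k-1}+A^2\bz^{k-3}$. By \eqref{W1} and \eqref{W3}, the contribution is
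\[
\lea M^{2a-2}\big(\ld^2+A^2M^{(k-3)a-2}\big)\les A^2\ld^2N^{-2}\le Y.
\]

\smallskip\noindent\emph{Case 2: it is $r$, or it is $v$ and $b\ge1$.} For $r$, the product of the other factors is $\lea\bv^{k-1}+A\bz^{k-2}$. The contribution is
\[
\lea\ld M^{a-2}\big(\ld^2+AM^{(k-2)a-2}\big)\les\ld^3AN^{-2}\le Y.
\]
For $v$ and $b\ge1$, that product is $\lea\bv^{k-2}+\bz^{k-2}$. This gains at least $A^{-1/2}$, which compensates for the factor $A^{1/2}$ in \eqref{struct}.

\smallskip\noindent\emph{Case 3: it is $\Theta=\theta$ or $\Theta=\Xi_b$.} The integral has the form $\iint(S_{M'}^\perp\Theta)\zeta V$. Here $\zeta\in\mathcal Z_M$ contains $i$ factors $z$ or $S_{M'}z$, and $V$ is a product of at most $k-1-i$ factors $v$ or $S_{M'}v$. Applying $S_\mu$ to each factor of $V$ and telescoping in $\mu$, we write $V=\sum_{\mu\le L}V_\mu$. The function $V_\mu$ has frequency $\le\kappa\mu$, and
\[
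\mu^2|V_\mu|\les g_\mu\bv^{k-2-i},\qquad g_\mu=\one_{\mu=1}+\mu^2\big(|P_\mu v|+|P_\mu S_{M'}v|\big).
\]
Let all stars refer to the scale $\kappa\mu$. H\"older's and Young's inequalities give
\[
\bv^{k-2-i}(1+\zeta^*)\les\bv^{k-2}(1+w_M^*)+(\bz^{k-2}w_M)^*.
\]
By \eqref{Knorm}, the contribution of $V_\mu$ is therefore
\begin{equation}\label{last}
\lea M^{a-2}\iint g_\mu\bv^{k-2}(1+w_M^*)+M^{a-2}\|g_\mu\|_{L^\infty_tL^2_x}\|\bz^{k-2}w_M\|_{L^1_tL^2_x}.
\end{equation}

If $\mu\ge4K$, the integral in \eqref{last} is $\lea\ld A^{1/2}A^{(k-2)/2}=\ld^3$, by \eqref{struct} and \eqref{W1}. If $\mu<4K$, then \eqref{hyp5} gives $g_\mu\les g+\Lambda K^2$ with $\|g\|_{L^\infty_tL^2_x}\les A$. By Lemma \ref{LEM:str}(iii) and \eqref{W2}, the integral is then
\[
\lea A\|\bv^{k-2}\|_{L^\infty_tL^2_x}\|1+w_M^*\|_{L^1_tL^\infty_x}+K^2\ld\lea\ld^2K+\ld K^2.
\]
In both cases the first term of \eqref{last} is $\lea Y$.

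In both cases we also have $\|g_\mu\|_{L^\infty_tL^2_x}\lea K^2$. Since $\|w_M\|_{L^{k-1}_tL^{2k-2}_x}\lea M^{2-\alpha}$, the second term is
\[
\lea K^2M^{a-\alpha}N^{(k-2)(a-\alpha)}\les K^2(\ld/N)^4\le Y,
\]
by \eqref{zb} and \eqref{par}. This proves \eqref{goal} and the proposition. \qed

\subsection{Comparison with Gibbs densities}

Let $d_L$ be the dimension of the real range of $\pi_L$. In this subsection, $\|\cdot\|$ is the $L^2$-norm and $p$ is the velocity variable. Put
\begin{align*}
U(t,y)&=\int\Big(\frac{H_{k+1}(y+z;\s_L(t))-z^{k+1}}{k+1}-z^ky\Big)dx,\\
U_0(t,y)&=\int\Big(\frac{(y+z)^{k+1}-z^{k+1}}{k+1}-z^ky\Big)dx\sim\int y^2(y^{k-1}+z^{k-1})\,dx.
\end{align*}
Then $\vec y=(y,p)$ solves
\begin{equation}\label{SDE}
dy=p\,dt,\qquad dp=-(\Delta^2y+\nabla_yU+f)\,dt+\pi_LdW.
\end{equation}
We have $\s_L+|\s_L'|\les\log L$ and $\|z(t)\|_{L^{k-1}}\les1$. Young's inequality, applied to the lower order terms of the Hermite polynomials, gives for large $L$
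\begin{equation}\label{Ub}
|U-U_0|\le\tfrac12U_0+\Lambda,\qquad|\jb{\nabla_yU,y}|+|\dt U-\jb{Q,\dt z}|\les U_0+\Lambda.
\end{equation}

Let $\mathfrak m_t$ be the Gaussian probability measure with density
\[
c_Lt^{-d_L}\exp\Big(-\frac1t\Big(\|y\|^2+\|\Delta y\|^2+\Big\|p-\frac y{2t}\Big\|^2\Big)\Big).
\]
The constant $c_L$ does not depend on $t$. Define
\[
g_t(y,p)=c_Lt^{-d_L}\exp\Big(-\frac{\|p\|^2+\|\Delta y\|^2+2U}t+\frac{\jb{y,p}}{t^2}\Big).
\]
Thus
\begin{equation}\label{gm}
g_t\,dy\,dp=\exp\Big(-\frac{2U}t+\Big(\frac1t+\frac1{4t^3}\Big)\|y\|^2\Big)d\mathfrak m_t.
\end{equation}
On differentiating, the terms $d_L$, $\|p\|^2$, $\|\Delta y\|^2$, and $\jb{y,p}$ cancel, and we obtain
\begin{equation}\label{FP}
\dt g+p\cdot\nabla_yg-(\Delta^2y+\nabla_yU+f)\cdot\nabla_pg-\tfrac12\Delta_pg=-\Gamma g,
\end{equation}
where
\[
\Gamma=\frac2t\big(\dt U-\jb{f,p}\big)+\frac1{t^2}\big(\jb{\nabla_yU+f,y}-2U\big)+\frac{\|y\|^2}{2t^4}.
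\]

Let $\mathrm d(y)$ be the $H^2$-distance from $y$ to the set of functions of frequency $\le L$ that are bounded by $(\log L)^2$. We measure the size of a state by
\[
\EE(t,y,p)=U_0(t,y)+\mathrm d(y)^2+\frac{\jb{p,f(t)}^2}{(1+\|f(t)\|)^2}+L^{-4}\|p\|^2.
\]
Let $t\in[\tau/2,T]$ for a fixed $\tau>0$. The function $(\EE-U_0)^{1/2}$ is Lipschitz on $\HH^2$ and has median $O(1)$ under $\mathfrak m_t$, uniformly in $L$. Gaussian concentration, \eqref{Ub}, and \eqref{gm} give $c_0>0$ such that
\begin{equation}\label{expm}
\int e^{c_0(\EE-U_0)}d\mathfrak m_t\les1,\qquad\int e^{c_0\EE}g_t\,dy\,dp\le e^{C\Lambda}.
\end{equation}

Since $g_t$ degenerates at $t=0$, we start the comparison at a positive time.

\begin{lemma}\label{LEM:init}
Given $\eps_0>0$, there is $\tau\in(0,\frac12]$ such that the following holds for large $L$. There are a deterministic $t_0\in[\tau/2,\tau]$ and an event $\cA$, determined by the noise up to time $t_0$, with $\PP(\cA)\ge1-\eps_0$ and
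\[
\PP\big(\cA\cap\{\vec y(t_0)\in D\}\big)\le e^{A^2}\int_Dg_{t_0}\,dy\,dp\qquad\text{for all Borel sets }D.
\]
On $\cA$ we have $\sup_{t\le t_0}\|\vec v(t)\|_{\HH^2}\le A$ and $\EE(t_0,\vec y(t_0))\le A^2$.
\end{lemma}

\begin{proof}
The local theory applies to \eqref{trunc} uniformly in $L$. For small $\tau$, with probability at least $1-\eps_0/4$, we therefore have $\|v+z\|_{X^s([0,\tau])}\les1$ and $|\Psi|\le(\log L)^2$. On this event,
\[
|F_t(\Psi+v+z)-z^k|\les\Lambda+(\Lambda+|v|)(|v+z|+|z|)^{k-1},
\]
and the last factor is bounded in $L^1_tL^2_x$. Moreover, $\|v\|_{L^\infty}\les(\log L)^{1/2}\|v\|_{H^2}$. With $\Phi=\LL v$, Gronwall's inequality gives
\[
\|\vec v\|_{L^\infty([0,\tau];\HH^2)}+\|\Phi\|_{L^1([0,\tau];L^2)}\lea N^a.
\]
Since $H^s\subset L^{k-1}$, we also get $U_0\lea\|y\|_{L^\infty}^2\lea N^{2a}$ on $[0,\tau]$.

Put $B=\ld^{-c/2}A$. Averaging over $t_0\in[\tau/2,\tau]$ and using Markov's inequality, we find a deterministic $t_0$ for which the event
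\[
\cA_0=\Big\{\sup_{t\le t_0}\|\vec v\|_{\HH^2}+U_0(t_0,y(t_0))^{1/2}+\int_0^{t_0}\frac{\|\Phi(t')\|}{(t_0-t')^{1/2}}\,dt'\le B\Big\}
\]
has probability at least $1-\eps_0/2$.

Let $\vartheta$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Let $v_{\rm lin}$ be the free solution with data $\vec v(0)$. Define
\[
G(t)=\LL\Big[\vartheta\Big(\frac t{t_0}\Big)v_{\rm lin}\Big]+\int_0^t\LL\Big[\vartheta\Big(\frac{t-t'}{t_0-t'}\Big)\frac{\sin((t-t')\Delta)}\Delta\Phi(t')\Big]dt',
\]
where $\Phi$ is set to zero once the running integral in the definition of $\cA_0$ exceeds $B$. The integrand has $L^2_x$-norm $\les\|\Phi(t')\|/(t_0-t')$. Thus $G$ is adapted, and $\|G\|_{L^2([0,t_0];L^2)}\les B$ by Minkowski's inequality. On $\cA_0$, the solution of $\LL w=G$ with zero data satisfies $\vec w(t_0)=\vec v(t_0)$. Writing $\mathfrak n$ for the law of $\vec\Psi(t_0)$, we obtain from \eqref{gir}
\[
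m(D):=\PP\big(\cA_0\cap\{\vec y(t_0)\in D\}\big)\le e^{CB^2}\mathfrak n(D)^{1/2}.
\]

Both $\mathfrak n$ and $\mathfrak m_{t_0}$ are products over a real Fourier basis. In the coordinates $(\jb n^2y_n,p_n)$, their covariance matrices are uniformly nondegenerate and equal to $\frac{t_0}2\mathrm{Id}+O(\jb n^{-2})$. For $q>1$ close to $1$, it follows that
\[
\int\Big(\frac{d\mathfrak n}{d\mathfrak m_{t_0}}\Big)^qd\mathfrak m_{t_0}\le\prod_{|n|\le L}(1+C\jb n^{-4})\le L^C.
\]
Hence $m(D)\le e^{CB^2}\mathfrak m_{t_0}(D)^{c_1}$ for some $c_1>0$.

The sets $\{dm/d\mathfrak m_{t_0}>e^{A^2/2}\}$ and $\{\EE-U_0>A^2/2\}$ have $\mathfrak m_{t_0}$-measure $O(e^{-c_2A^2})$ for some $c_2>0$. Since $B\ll A$, their $m$-measure tends to zero. Let $\cA$ be the part of $\cA_0$ on which $\vec y(t_0)$ avoids both sets. By \eqref{Ub}, the exponential in \eqref{gm} is at least $e^{-CB^2}$ where $U_0\le B^2$. The lemma follows.
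\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:tr}]
Fix $\eps_0>0$, and take $t_0$ and $\cA$ from Lemma \ref{LEM:init}. We first claim that, for $t\ge t_0$ and $\varphi\ge0$,
\begin{equation}\label{FK}
\E\Big[\one_\cA\,e^{-\int_{t_0}^t\Gamma(t',\vec y(t'))dt'}\varphi(\vec y(t))\Big]\le e^{A^2}\int\varphi\,g_t\,dy\,dp.
\end{equation}
The drift in \eqref{SDE} is divergence-free and the noise is additive. Thus, for each noise path, the flow from $t_0$ to $t$ preserves Lebesgue measure. Let $Z^x$ be the solution run backward from the state $x$ at time $t$. By Lemma \ref{LEM:init}, the Markov property, and a change of variables, the left side of \eqref{FK} is at most
\[
e^{A^2}\int\varphi(x)\,\E\Big[g_{t_0}(Z^x_{t_0})\,e^{-\int_{t_0}^t\Gamma(t',Z^x_{t'})dt'}\Big]dx.
\]
By \eqref{FP} and It\^o's formula in reversed time, $g_r(Z^x_r)e^{-\int_r^t\Gamma}$ is a positive local martingale as $r$ decreases from $t$. The expectation is therefore at most $g_t(x)$, which proves \eqref{FK}.

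For a large constant $R$, put $\mathfrak e(t)=RA^2e^{R(t-t_0)}$. Let $\mathfrak t$ be the first time after $t_0$ at which $\EE(t,\vec y(t))\ge\mathfrak e(t)$. On $\cA\cap\Omega_L$, condition \eqref{hyp5} holds up to time $\min(\mathfrak t,T)$. Indeed, we may take for $y-\ell$ the nearest point in the definition of $\mathrm d(y)$. By \eqref{Ub},
\[
\Gamma\le\frac2t\jb{Q,\dt z}+C(\EE+\Lambda)+C(1+\|f\|)(1+\EE^{1/2}).
\]
Proposition \ref{PROP:work}, \eqref{par}, and \eqref{zb} then give
\[
\int_{t_0}^t\Gamma\,dt'\le\frac CR\mathfrak e(t)+o(A^2)\qquad\text{for }t\le\min(\mathfrak t,T),
\]
with $C$ independent of $R$. Apply \eqref{FK} with $\varphi=e^{c_0\EE}$ and use \eqref{expm}. For $R$ large, then $L$ large, and every $t\in[t_0,T]$,
\begin{align*}
&\PP\big(\cA\cap\Omega_L\cap\{t\le\mathfrak t,\ \EE(t,\vec y(t))\ge\tfrac12\mathfrak e(t)\}\big)\\
&\qquad\le\exp\Big(2A^2+\frac CR\mathfrak e(t)-\frac{c_0}2\mathfrak e(t)\Big)\le e^{-A^2}.
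\end{align*}

Before time $\mathfrak t$, the state and the drift in \eqref{SDE} are bounded by a power of $L$. With high probability, so is the $C^{1/4}$-norm of $t\mapsto\EE(t,\vec y(t))$ up to that time. If $\mathfrak t\le T$, the last point before $\mathfrak t$ of a grid of mesh $L^{-C}$ therefore satisfies $\EE\ge\frac12\mathfrak e$. Since $A$ is a positive power of $L$, a union bound gives $\PP(\cA\cap\{\mathfrak t\le T\})\to0$.

By Lemma \ref{LEM:init} and Proposition \ref{PROP:work}, with probability at least $1-\eps_0-o(1)$ we have
\[
\sup_{t\le T}\|\vec v+\vec z\|_{\HH^s}\le L^{(k+1)\gamma}.
\]
As $\eps_0$ and $\gamma$ are arbitrarily small, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{THM2}}\label{SUB:end}

We return to the original notation, so that $v$ is the maximal solution of \eqref{veq}. We show that, after a small shift of the noise, the truncated solution follows $v$ until $v$ reaches polynomial size.

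Fix $\s\in(\scr,s)$, and let $\delta$ be as in Lemma \ref{LEM:loc}. Put $R=L^\gamma$. The exponents $c,C,C_2$ below do not depend on $\gamma$. Let $\mathfrak t$ be the minimum of $T$ and the first time at which $\|\vec v\|_{\HH^\s}\geq R$. By Lemma \ref{LEM:sto}(i), on an event $\Omega'_L$ of high probability,
\[
\|\Xi_b\|_{L^\infty_tW^{-\delta,\infty}}\le R,\qquad\|\Xi_{b,L}-\Xi_b\|_{L^\infty_tW^{-\delta,\infty}}\le L^{-c}.
\]
On this event, $\|\vec v\|_{\XX^\s([0,\mathfrak t])}\les R^C$ by (L1).

Let $\NN_L(w)=F_t(\Psi_L+w)$ and $M\sim R^{C_2}$. Let $\widetilde v$ solve the finite-dimensional equation
\[
\LL\widetilde v+\pi_L\NN_L(\widetilde v)=G,\qquad G:=\pi_M\big(\NN_L(\widetilde v)-\NN(v)\big),
\]
with data $\pi_L(u_0,u_1)$. The difference $e=\widetilde v-v$ satisfies
\[
\LL e=-(\pi_L-\pi_M)\big(\NN_L(\widetilde v)-\NN(v)\big)+(1-\pi_L)\NN(v).
\]
On $\Omega'_L$, before time $\mathfrak t$ and as long as $\|\vec e\|_{\XX^\s}\le1$, the gain of regularity in Lemma \ref{LEM:loc} yields
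\[
\|\vec e\|_{\XX^\s}\les R^CL^{-c}+R^CM^{-\delta}\|\vec e\|_{\XX^\s}.
\]
Choose $C_2$ so that the last term can be absorbed, and then choose $\gamma$ small. By a continuity argument, $\widetilde v$ exists on $[0,\mathfrak t]$, and $\|\vec e\|_{\XX^\s}\les R^CL^{-c}\ll1$. The second part of Lemma \ref{LEM:loc} gives, for small $\gamma$,
\[
\|G\|_{L^2([0,\mathfrak t];L^2)}\les M^3R^CL^{-c}\ll1.
\]

Set $G$ to zero after $\mathfrak t$, or earlier if its $L^2_{t,x}$-norm or $\|\vec e(t)\|_{\HH^\s}$ reaches $1$. This defines an adapted process with $\|G\|_{L^2_{t,x}}\le1$ on the whole probability space. On $\Omega'_L$ and up to time $\mathfrak t$, the function $\Psi_L+\widetilde v$ is the solution of \eqref{trunc} with noise $\xi+G$. The truncated stochastic convolution of this noise differs from $\Psi_L$ by $O(1)$ in $L^\infty_t\HH^2$.

If $T_*\le T$, then $\|\vec v(\mathfrak t)\|_{\HH^\s}\geq R$ by (L2). On $\Omega_L'$, the supremum in Proposition \ref{PROP:tr}, evaluated at the noise $\xi+G$, then exceeds $R/2$. By \eqref{gir},
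\[
\PP(T_*\le T)\le\PP\big((\Omega_L')^c\big)+e^{1/2}\,\PP\Big(\sup_{t\le T}\|\vec u_L-\vec\Psi_L\|_{\HH^s}>\tfrac12L^\gamma\Big)^{1/2}.
\]
The right side tends to zero by Proposition \ref{PROP:tr}. Since $T$ is arbitrary, $T_*=\infty$ almost surely. \qed

\end{document}
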